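# Exact de Sitter Solutions of Lorentzian Matrix Models

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct exact de Sitter solutions of Lorentzian IKKT-type matrix models. In the five-dimensional model with Yang-Mills, totally antisymmetric and quadratic terms, they exist for all values of the couplings. They are self-adjoint, covariant under the full de Sitter group, and obey $Y_\mu Y^\mu=R^2$ as an operator identity. Both additional terms can be switched off, so the undeformed IKKT model has exact $dS^4$ solutions, of any radius and for every spin $s\ge\frac12$. The construction is general: any noncommuting matrix solution of the massive Euclidean Yang-Mills equations that lies on a sphere gives a solution of the massless Lorentzian equations on a de Sitter hyperboloid. In this way we find covariant $dS^D$ solutions of the IKKT model for $3\le D\le 9$. We obtain the commutative limit of the $dS^4$ solutions, find their $AdS^4$ counterparts, and analyze exactly their homogeneous and isotropic transverse perturbations.

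## 1 Introduction

In the matrix model of Ishibashi, Kawai, Kitazawa and Tsuchiya (IKKT) [1], space-time is described by a configuration of Hermitian matrices $Y^\mu$. Classical solutions resembling cosmological space-times are therefore of basic interest. The most symmetric candidate is de Sitter space.

Chaney, Lu and Stern [2] searched for such solutions in three and five dimensions. In three dimensions they gave matrix solutions, among them noncommutative $dS^2$. In five dimensions they found $dS^4$ and $AdS^4$, with three restrictions. These spaces solve only the Poisson bracket approximation to the equations, the Yang-Mills term has to be dropped, and the Poisson structure breaks the space-time symmetry. They obtained no exact four-dimensional solution. They suggested that a de Sitter analogue of the fuzzy four-sphere [3] should exist.

Exact solutions of higher dimension are known in models with mass terms or infrared regulators. Examples are the expanding universes of [4], the cosmologies of [5,6,7], and the fuzzy hyperboloid $H^4$ [8], whose induced metric is Euclidean. De Sitter space also requires a mass term when the matrices are interpreted as covariant derivatives [9]. Less is known without such terms. There are quantized minimal surfaces [10], Lie algebraic solutions [11], and $SO(3,1)$ covariant cosmologies in the semi-classical regime [12]. Liao [13] recently showed that a Lie algebraic solution of the ten-dimensional model can contain a time direction only if the algebra has a solvable radical. To our knowledge, no exact de Sitter solution of the undeformed model has been given.

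The kinematics that we need in four dimensions is known. Gazeau, Mourad, Queva and Toppan [14] proposed the Pauli-Lubanski vector of $SO(4,1)$ as a noncommutative position on $dS^4$. Burić, Madore, Latas and Nenadović [15] studied its differential geometry and spectrum. On the compact side, Hasebe [16] showed that Landau level coordinates on $S^4$, which are $SO(5)$ vector operators, solve Euclidean Yang-Mills matrix models. Minimal surfaces in spheres were used as seeds for time-dependent solutions of the membrane matrix model in [17].

In this article we remove all three restrictions of [2]. Let $S^i$ be spin $s$ matrices, $P_i=-i\partial/\partial x^i$, and $\zeta=\rho-\frac i2$ with $\rho$ real. We show that

$$Y^0+Y^4=r\,S\!\cdot\! P,\qquad Y^i=r\,(x^i\,S\!\cdot\! P+\zeta S^i),\qquad Y^0-Y^4=r\,(x^2\,S\!\cdot\! P+2\zeta\,x\!\cdot\! S) \tag{1.1}$$

solves the full five-dimensional model whenever one cubic equation for the real scale $r$ holds. That equation can be solved for all values of the couplings. In particular, (1.1) solves the undeformed IKKT equations, for arbitrary $r$, if and only if

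$$\rho^2+\tfrac14=s(s+1). \tag{1.2}$$

There is no conflict with [13], because the $Y^\mu$ do not span a Lie algebra.

We write down the models in section two, and settle a question of [2] on finite dimensional solutions. Section three contains the general construction. It is applied to the five-dimensional model in section four, where we also take the commutative limit. Perturbations are examined in section five, and section six has concluding remarks. Two calculations are placed in the appendices.

## 2 Lorentzian IKKT-type models

### 2.1 Equations of motion

We use $\eta=\mathrm{diag}(-1,1,\dots,1)$ and write $\Box T=[Y^\nu,[Y_\nu,T]]$. The five-dimensional action of [2] is

$$S=\frac1{g^2}\mathrm{Tr}\Bigl(-\frac14[Y_\mu,Y_\nu][Y^\mu,Y^\nu]+\frac45\alpha_5\,\epsilon_{\mu\nu\lambda\sigma\tau}Y^\mu Y^\nu Y^\lambda Y^\sigma Y^\tau+\frac\beta2Y_\mu Y^\mu\Bigr), \tag{2.1}$$

with $\epsilon_{01234}=1$. Its equations of motion are

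$$\Box Y_\mu+4\alpha_5N_\mu+\beta Y_\mu=0,\qquad N_\mu=\epsilon_{\mu\nu\lambda\sigma\tau}Y^\nu Y^\lambda Y^\sigma Y^\tau . \tag{2.2}$$

An analogous antisymmetric term exists in every odd dimension $d$. By the undeformed model we mean

$$\Box Y_\mu=0. \tag{2.3}$$

A solution of (2.3) with $d\le10$ solves the full IKKT model once the remaining matrices and the fermions are set to zero. For infinite matrices, we require the $Y^\mu$ to be symmetric operators on a common dense invariant domain, and the equations to hold on that domain.

### 2.2 The question of finite dimensional solutions

It was asked in [2] whether the massless model with an antisymmetric term has noncommuting $N\times N$ solutions. Only $d=3$, $N=2$ was excluded there. Without the antisymmetric term the answer is known to be negative [5], and a trace argument extends this to the general case.

Let $d\ge3$ and $U=\xi_\mu Y^\mu=Y^0\pm Y^b$, where $b$ is a spatial index, so that $\xi$ is null. Contract the equations of motion with $\xi^\mu$, multiply by $U$ and take the trace. For odd $d$, cyclicity makes $\mathrm{Tr}\,Y^\lambda Y^{[\nu_1}\cdots Y^{\nu_{d-1}]}$ totally antisymmetric. The antisymmetric term then contributes a multiple of $\xi^\mu\xi_\mu=0$. In $\mathrm{Tr}\,U\Box U$ the contributions of $Y^0$ and $Y^b$ cancel. What remains, in the Hilbert-Schmidt norm, is

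$$\sum_{a\ne0,b}\|[Y^a,U]\|^2+\beta\|U\|^2=0. \tag{2.4}$$

This holds for every $b$ and both signs. Hence for $\beta\ge0$ all finite dimensional solutions commute, whatever the antisymmetric coupling. Noncommuting ones, such as the Lorentzian fuzzy spheres [18], need $\beta<0$. We therefore turn to infinite matrices.

## 3 Matrix solutions in arbitrary dimension

### 3.1 A translationally invariant ansatz

We start from $n$ Hermitian matrices $S^i$ that satisfy

$$S_iS^i=B,\qquad [S^j,[S_j,S^i]]=2\kappa S^i, \tag{3.1}$$

with $B$ and $\kappa$ real numbers. These are the matrix equations for a minimal surface in a sphere [17]. Given the first, the second is equivalent to

$$S_jS^iS^j=(B-\kappa)S^i. \tag{3.2}$$

Latin indices are contracted with $\delta_{ij}$, except in subsection 4.5. No symmetry of the $S^i$ is assumed.

The $Y^\mu$ will act on Schwartz functions of $x\in\mathbb R^n$ with values in the space on which the $S^i$ act. Define

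$$H=S^iP_i,\qquad \zeta=\rho-\tfrac i2,\qquad A=|\zeta|^2=\zeta^2+i\zeta=\rho^2+\tfrac14 .$$

With $Y^\pm=Y^0\pm Y^{n+1}$ and real $r\ne0$, the ansatz for $d=n+2$ is

$$Y^+=rH,\qquad Y^i=r(x^iH+\zeta S^i),\qquad Y^-=r(x^2H+2\zeta\,x\!\cdot\! S). \tag{3.3}$$

These operators are symmetric, since $[x^i,H]=iS^i$ and $\bar\zeta=\zeta+i$. Contractions read $Y_\mu Y^\mu=Y_iY^i-\frac12(Y^+Y^-+Y^-Y^+)$.

The ansatz has two properties. First,

$$[P_j,Y^+]=0,\qquad [P_j,Y^i]=-i\delta^i_jY^+,\qquad [P_j,Y^-]=-2iY_j. \tag{3.4}$$

Second, if $x$ has degree $1$ and $P$ has degree $-1$, then $(Y^+,Y^i,Y^-)$ have degrees $(-1,0,1)$. The first property says that translations of $x$ act on $Y^\mu$ as null rotations. The second says that dilations act as a boost. Both are Lorentz transformations, so any Lorentz vector $T^\mu$ built polynomially from the $Y^\mu$ has the same two properties. Likewise, any polynomial Lorentz scalar commutes with the $P_j$ and has degree zero.

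### 3.2 Reduction to constant functions

We write $\doteq$ for equality of differential operators when they are applied to constant functions. This is only a device for reading off coefficients.

An operator with polynomial coefficients that commutes with all $P_j$ is independent of $x$. It therefore vanishes if its degree is positive, and it is a constant matrix if its degree is zero. For vectors this has the following consequence:

(∗) *If $T^\mu$ are symmetric operators with the two properties above, and $T^i\doteq0$, then $T^\mu=0$.*

Indeed, $T^+$ commutes with the $P_j$ and has degree $-1$, so $T^+=t^jP_j$ with constant matrices $t^j$. By (3.4), $T^i-x^iT^+$ is a constant matrix, which vanishes because $T^i\doteq0$. Symmetry then gives $0=T^i-T^{i\dagger}=[x^i,T^+]=it^i$. So $T^+=T^i=0$. Finally, $T^-$ now commutes with the $P_j$ and has degree one, so it also vanishes.

We set $r=1$ while computing. On a constant function $\chi$,

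$$Y^+\chi=0,\qquad Y^a\chi=\zeta S^a\chi,\qquad Y^-\chi=2\zeta\,x^kS_k\chi. \tag{3.5}$$

On a linear function $x^k\phi_k$,

$$Y^+(x^k\phi_k)=-iS^k\phi_k,\qquad Y^a(x^k\phi_k)=x^k\bigl(\zeta S^a\phi_k-i\delta^a_k\,S^j\phi_j\bigr). \tag{3.6}$$

With (3.2), these give

$$Y^+Y^-\doteq-2i\zeta B,\qquad Y^+Y^aY^-\doteq-2\zeta C\,S^a,\qquad C=B+i\zeta(B-\kappa). \tag{3.7}$$

Therefore

$$Y_\mu Y^\mu\doteq\zeta^2B+i\zeta B=AB,$$

$$Y_\nu Y^aY^\nu\doteq\zeta^3(B-\kappa)S^a+\zeta C S^a=\bigl[A(B-\kappa)+B\bigr]\zeta S^a .$$

The first relation is an operator identity, because $Y_\mu Y^\mu$ is a constant matrix. To the second we apply (∗), with $T^\mu=Y_\nu Y^\mu Y^\nu-[A(B-\kappa)+B]Y^\mu$. We then use $\Box Y^\mu=\{Y_\nu Y^\nu,Y^\mu\}-2Y_\nu Y^\mu Y^\nu$ and restore $r$. The result is the pair of exact identities

$$\boxed{\;Y_\mu Y^\mu=R^2\equiv r^2AB,\qquad \Box Y^\mu=2r^2(\kappa A-B)\,Y^\mu.\;} \tag{3.8}$$

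The same relations give

$$[Y_\mu,Y_\nu][Y^\mu,Y^\nu]=-2r^2(\kappa A-B)R^2. \tag{3.9}$$

For $n=1$ and $S^1=1$ we have $\kappa=0$, and (3.3) is the $su(1,1)$ solution describing $dS^2$. It cannot solve (2.3). For $\kappa>0$, however, the two contributions to $\Box Y^\mu$ have opposite signs.

### 3.3 The undeformed model

By (3.8), the ansatz solves (2.3) precisely when

$$\rho^2=\frac B\kappa-\frac14. \tag{3.10}$$

We must check that $\rho$ is real. From (3.1) and (3.2),

$$\sum_{i,j}[S^i,S^j]^\dagger[S^i,S^j]=2B\kappa,\qquad \sum_{i,j}\{S^i,S^j\}^2=2B(2B-\kappa).$$

If the $S^i$ do not all commute, then $0<\kappa\le2B$, and so $\rho^2\ge\frac14$. Also $[Y^i,Y^j]\doteq r^2\zeta^2[S^i,S^j]$, so the $Y^\mu$ do not commute. We conclude:

*Every noncommuting Hermitian solution of (3.1) yields an exact noncommuting solution of the undeformed Lorentzian equations in $n+2$ dimensions, with $Y_\mu Y^\mu=R^2$ for any $R>0$. For $n\le8$ it solves the IKKT model.*

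Examples are:

1. Spin matrices, with $n=3$, $B=s(s+1)$ and $\kappa=1$. They give $dS^4$, and (3.10) becomes (1.2).
2. Dirac matrices in $n\ge2$ dimensions, with $B=n$ and $\kappa=2(n-1)$. They give $dS^{n+1}$, with $\rho^2=\frac{n+1}{4(n-1)}$. This covers $dS^3,\dots,dS^9$ in the IKKT model.
3. The fuzzy four-spheres [3], with $n=5$, $B=N(N+4)$ and $\kappa=8$. They give an infinite sequence of $dS^6$ solutions.

### 3.4 De Sitter symmetry

In these examples $S^i$ is a vector under $so(n)$ generators $\Sigma_{jk}$,

$$[\Sigma_{jk},S_l]=i(\delta_{jl}S_k-\delta_{kl}S_j),$$

and the Casimir $\frac12\Sigma_{jk}\Sigma^{jk}$ is a number. The commutator of the Casimir with $S_j$ is $i\{\Sigma_{jk},S^k\}$, so this anticommutator vanishes. It follows that $S^k\Sigma_{jk}=\frac i2(n-1)S_j$.

The principal series of $so(n+1,1)$ is generated by [19]

$$P_j,\qquad D=x\!\cdot\! P+\rho-\tfrac{in}2,\qquad L_{jk}=x_jP_k-x_kP_j+\Sigma_{jk},\qquad K_j=x^2P_j-2x_jD-2x^k\Sigma_{jk}. \tag{3.11}$$

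They obey $[P_l,K_j]=2i(\delta_{jl}D+L_{jl})$. Covariance of $Y^\mu$ under $P_j$ and $D$ was seen above, and covariance under $L_{jk}$ is manifest. For $K_j$, direct commutation gives

$$[K_j,H]=-2i\Bigl(x_jH+(\rho-\tfrac{in}2)S_j+S^k\Sigma_{jk}\Bigr)=-2i\,(x_jH+\zeta S_j).$$

This is the first of the relations

$$[K_j,Y^+]=-2iY_j,\qquad [K_j,Y_k]=-i\delta_{jk}Y^-,\qquad [K_j,Y^-]=0. \tag{3.12}$$

For the second, the Jacobi identity gives

$$[P_l,[K_j,Y_k]]=2i[L_{jl},Y_k]-2\delta_{lk}Y_j=-2\delta_{jk}Y_l=[P_l,-i\delta_{jk}Y^-].$$

The difference of the two sides has positive degree and commutes with the $P_l$, so it vanishes. The third follows in the same way from $[P_l,[K_j,Y^-]]=2\delta_{jl}Y^--2\delta_{jl}Y^-=0$.

Thus $Y^\mu$ is a vector under the whole de Sitter algebra. Every infinitesimal isometry acts on the solution as a gauge transformation.

## 4 The five dimensional matrix model

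### 4.1 Noncommutative $dS^4$

We now take $n=3$ and spin matrices with $s\ge\frac12$, so that $B=s(s+1)$ and $\kappa=1$. The fifth order term can also be evaluated with (∗). In Appendix A we find

$$N_\mu=r^3(2AB+A-B)\,Y_\mu. \tag{4.1}$$

Hence (1.1) solves the full equations (2.2) if and only if

$$\boxed{\;2r^2(A-B)+4\alpha_5r^3(2AB+A-B)+\beta=0,\qquad A=\rho^2+\tfrac14,\quad B=s(s+1).\;} \tag{4.2}$$

For every $s$ and all real $\alpha_5$ and $\beta$, there is a one-parameter family of solutions with $r\ne0$:

a) If $\alpha_5=\beta=0$, take $A=B$ and any $r$.

b) If $\alpha_5=0$ and $\beta\ne0$, take $r^2=\beta/[2(B-A)]$. This can be made positive for either sign of $\beta$, since $B\ge\frac34$ while $A$ ranges over $[\frac14,\infty)$.

c) If $\alpha_5\ne0$, take any $A\ge\frac12$ other than $B$. The coefficients of $r^3$ and $r^2$ are then both nonzero, so the cubic has a nonzero real root.

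The model without a Yang-Mills term, in which $dS^4$ was found in [2], is solved by dropping the first term of (4.2).

### 4.2 Self-adjointness and the spectrum of time

Here $Y^+=r\,L\!\cdot\! P$, with $L_i=\frac12\epsilon_{ijk}L_{jk}$. By (3.12), all the $Y^\mu$ then lie in the enveloping algebra of $so(4,1)$. Up to sign, $Y^\mu/r$ is the Pauli-Lubanski vector used in [14,15]. In the convention of [15] the quadratic Casimir is $A-B+2$, so the undeformed model selects the value $2$.

The smooth vectors of the principal series $(\rho,s)$ are the smooth sections of the spin $s$ bundle on $S^3$, and $x$ is a stereographic coordinate [19]. The $Y^\mu$ are symmetric differential operators on these sections. They are of first order in a dense chart, and therefore everywhere. For the same reason (3.8) and (4.1) hold on all of $S^3$. A symmetric first order differential operator on a closed manifold is essentially self-adjoint on smooth sections [20]. So every real linear combination of the $Y^\mu$ is essentially self-adjoint.

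The time coordinate is $Y^0=\frac r2L\!\cdot\!(P-K)$. It is $r$ times the difference of the two $su(2)$ Casimirs of $so(4)$, and has the known eigenvalues $r[j(j+1)-j'(j'+1)]$ [15]. Put $m=j-j'$ and $q=j+j'+1$. The time and the radius of the spatial slice then take the values

$$t=r\,m\,q,\qquad a^2=R^2+t^2,\qquad m=-s,\dots,s,\quad q=s+1,s+2,\dots \tag{4.3}$$

This is a four-dimensional version of the discrete $dS^2$ spectra of [2]. It describes a universe that contracts and expands again, with $a\ge R$ throughout.

### 4.3 Commutative limit

Let $\Theta=1/s\to0$, with

$$\rho\,\Theta\to\gamma>0,\qquad r/\Theta^2\to r_0\ne0,\qquad \alpha_5\to\upsilon_5,\qquad \beta/\Theta^2\to\omega .$$

The couplings are scaled as in [2]. The variables $x$, $p=\Theta P$ and $u=\Theta S$ become coordinates on $T^*\mathbb R^3\times S^2$, with $\{x^i,p_j\}=\delta^i_j$ and $\{u^i,u^j\}=\epsilon^{ijk}u^k$. The solution becomes

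$$y^+=r_0\,u\!\cdot\! p,\qquad y^i=r_0(x^i\,u\!\cdot\! p+\gamma u^i),\qquad y^-=r_0(x^2\,u\!\cdot\! p+2\gamma\,x\!\cdot\! u). \tag{4.4}$$

This limit has a precise meaning. Let $\psi_s$ be the product of a Gaussian coherent state of width $\Theta^{1/2}$ and a spin coherent state, centered at a point $(x,p,u)$. Count excitations above $\psi_s$ by oscillator quanta and spin lowerings. Each of the nine operators, minus its classical value, adds at most one excitation. It has norm $O(\Theta^{1/2})$ on states with a bounded number of excitations. Hence, for polynomials $F$ and $G$,

$$\|(F(Y)-F(y))\psi_s\|\to0,\qquad \Bigl\|\Bigl(\tfrac1{i\Theta}[F(Y),G(Y)]-\{F(y),G(y)\}\Bigr)\psi_s\Bigr\|\to0. \tag{4.5}$$

The second limit follows because the rescaled commutator is again a polynomial in the nine operators, equal to the Poisson bracket up to terms that vanish with $\Theta$.

The image of (4.4) is the entire hyperboloid $y_\mu y^\mu=R^2=r_0^2\gamma^2$. To reach a point with $y^+\ne0$, choose $u$ freely and solve the first two equations for $u\cdot p$ and $x$. The third then follows from the constraint. To reach a point with $y^+=0$, take $p=0$ and $u^i=y^i/(r_0\gamma)$, and solve the third equation for $x\cdot u$. The induced geometry is therefore global $dS^4$.

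The functions (4.4) solve the commutative equations of [2],

$$\{\{y_\mu,y_\nu\},y^\nu\}+\upsilon_5\,\epsilon_{\mu\nu\lambda\sigma\tau}\{y^\nu,y^\lambda\}\{y^\sigma,y^\tau\}=\omega y_\mu,$$

now with the Yang-Mills term included. The limit of (4.2) is $\omega=2r_0^2(1-\gamma^2)-8\upsilon_5r_0^3\gamma^2$. For $\theta^{\mu\nu}=\{y^\mu,y^\nu\}$, equations (3.9) and (4.1) give

$$\theta_{\mu\nu}\theta^{\mu\nu}=2r_0^2R^2(\gamma^2-1),\qquad \epsilon_{\mu\nu\lambda\sigma\tau}\theta^{\nu\lambda}\theta^{\sigma\tau}=-8r_0R^2\,y_\mu. \tag{4.6}$$

So $\theta$ is nondegenerate on each tangent space. The undeformed solutions have $\gamma=1$. In that case $\theta_{\mu\nu}\theta^{\mu\nu}=0$ and the Pfaffian of $\theta$ is constant. These are the two conditions that Doplicher, Fredenhagen and Roberts postulated for their quantum Minkowski space [21]. Here they hold on de Sitter space, and the first is enforced by the equations of motion.

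### 4.4 The question of the dimension of phase space

As for the fuzzy four-sphere, the brackets $\theta^{\mu\nu}$ are not functions of $y$ alone. The phase space has dimension eight, whereas that of the fuzzy four-sphere has dimension six. De Sitter symmetry leaves no choice in this.

Suppose that $SO_0(4,1)$ acts transitively on a symplectic manifold that has an equivariant map to $dS^4$. The manifold covers the orbit of some $M\in so(4,1)$ [22], and the isotropy algebra is the centralizer of $M$. By equivariance this centralizer fixes a point of $dS^4$, so it lies in $so(3,1)\simeq sl(2,\mathbb C)$. In particular, $M$ is a nonzero element of $sl(2,\mathbb C)$. Its centralizer there has real dimension two. The manifold therefore has dimension $10-2=8$.

### 4.5 $AdS^4$

The derivations of (3.8) and (3.12) are algebraic. They remain valid when Latin indices are contracted with an indefinite metric, and when the $S^i$ are symmetric operators on a common invariant domain.

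Take the metric $\mathrm{diag}(-1,1,1)$, and let $[S^i,S^j]=i\epsilon^{ijk}S_k$ be the discrete series of $su(1,1)$ with lowest weight $k\ge\frac32$. Then $\kappa=-1$ and $B=-b$, where $b=k(k-1)$. The background has two time directions, as in [2], and

$$Y_\mu Y^\mu=-r^2Ab .$$

This is $AdS^4$, with full $so(3,2)$ covariance. By (3.8) and (A.3), the equations of motion reduce to

$$2r^2(A-b)+4\alpha_5r^3(2Ab+A-b)=\beta. \tag{4.7}$$

Cases a)–c) apply again. Solutions exist for all couplings, including $\alpha_5=\beta=0$.

## 5 Stability analysis

We consider the $dS^4$ solution of the undeformed ten-dimensional model, and perturb one of the five matrices that vanish in the background. At linear order this perturbation $\phi$ decouples, and it obeys $\Box\phi=0$.

We restrict to perturbations that are invariant under translations and rotations of $x$. They are functions of $|P|$ and the helicity $h=H/|P|$. Separating variables with the dilation, we put

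$$\phi=|P|^l f(h),\qquad h=-s,\dots,s. \tag{5.1}$$

These operators are defined on functions whose Fourier transform is smooth with compact support away from zero, a domain that the $Y^\mu$ preserve. In the flat slicing of $dS^4$ the scale factor is $Y^+=r|P|h$. Thus $l$ measures the growth of the mode relative to the expansion.

In Appendix B we show that

$$\Box\phi=r^2|P|^l\bigl[\mathcal Jf-l(l+3)h^2f\bigr], \tag{5.2}$$

where

$$\mathcal Jf(h)=\sum_\pm w(h\pm\tfrac12)\bigl[f(h)-f(h\pm1)\bigr],\qquad w(v)=\bigl((s+\tfrac12)^2-v^2\bigr)(\rho^2+v^2).$$

As a check, $l=1$ and $f=h$ give $\mathcal Jf=2(A-B)h+4h^3$. This reproduces (3.8) for $Y^+$ by an independent calculation.

The perturbation problem is now the finite eigenvalue problem $\mathcal Jf=l(l+3)h^2f$, where $\mathcal J$ is a nonnegative Jacobi matrix with negative off-diagonal entries. For half-integer $s$ it has size $2s+1$. For integer $s$, the equation at $h=0$ eliminates $f(0)$ and leaves a problem of the same type, of size $2s$. In both cases the eigenvalues are real and simple, and the $j$-th eigenvector has $j-1$ sign changes [23].

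The lowest eigenvector is $f=1$, with $l=0$ or $-3$. Since $A=B$, the second is $f=h$, with $l=1$ or $-4$. The modes with $l=0$ and $l=1$ merely translate and rotate the solution in ten dimensions. Every further eigenvalue exceeds $4$, and so has a root $l>1$. We conclude:

1. For $s=\frac12$ and $s=1$, the only modes in this sector are the two symmetry modes and their decaying partners.
2. For $s\ge\frac32$, there are also modes that grow faster than the scale factor. In this sense these solutions are tachyonic, like the massless three-dimensional solutions discussed in [2].

We make no claim about stability in other sectors.

## 6 Concluding remarks

The four-dimensional de Sitter and anti-de Sitter spaces that appeared in [2] as solutions of a truncated commutative theory have exact counterparts in the full matrix model. These keep all space-time symmetries and exist for all couplings. Neither the antisymmetric term nor the mass term is needed. The mechanism is the cancellation between $\kappa A$ and $B$ in (3.8), which is available once the seed matrices do not commute.

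Several questions remain. Our solutions are not quantizations of the particular symmetry-breaking Poisson structure of [2], and by subsection 4.4 a covariant solution cannot be one. Whether that structure has an exact quantization is still open. As in [2], our geometric statements concern the induced metric. The effective metric seen by fluctuations also depends on the position in the four-dimensional fiber, and we have not analyzed it. It would also be of interest to learn whether the growing modes of section five are removed by quantum corrections, or by other choices of the seed matrices in (3.1).

## Appendix A: The fifth order term

We set $r=1$ and take $[S^i,S^j]=i\epsilon^{ijk}S_k$, with $\epsilon^{123}=1$. Then $\kappa=1$ for $su(2)$ and $\kappa=-1$ for $su(1,1)$. The operator $N_\mu$ is symmetric, because reversing four factors is an even permutation. By (∗) it is enough to evaluate $N_i$ on constants, and the three components are obtained from one another by cyclic relabeling.

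Let $[\,\cdot,\cdot,\cdot,\cdot\,]$ denote the signed sum over all 24 orderings. Then

$$N_1=-[Y^0,Y^2,Y^3,Y^4]=\tfrac12[Y^+,Y^-,Y^2,Y^3].$$

On constants, only orderings with $Y^-$ to the right of $Y^+$ survive. So $2N_1$ acts as

$$Y^+Y^-Y^aY^b+Y^aY^+Y^-Y^b+Y^aY^bY^+Y^--Y^+Y^aY^-Y^b-Y^aY^+Y^bY^-+Y^+Y^aY^bY^-, \tag{A.1}$$

evaluated for $(a,b)=(2,3)$, minus the same for $(a,b)=(3,2)$.

Put $Q=[S^2,S^3]=iS_1$. By (3.5) and (3.7), each of the first three terms contributes $-2i\zeta^3BQ$. Each of the next two, with its sign, contributes $2\zeta^2CQ$. For the last term, two applications of (3.6) give

$$Y^+Y^aY^bY^-\doteq-2i\zeta\bigl(\zeta^2S^kS^aS^bS_k-i\zeta B\,S^bS^a-C\,S^aS^b\bigr). \tag{A.2}$$

Since $S^kQS_k=(B-\kappa)Q$, this contributes $-2i\zeta\,[\zeta^2(B-\kappa)+i\zeta\kappa-B]\,Q$. The sum is

$$2N_1\doteq-2i\zeta\bigl[3\zeta^2B+2i\zeta C+\zeta^2(B-\kappa)+i\zeta\kappa-B\bigr]Q=2\bigl[(2B+\kappa)(\zeta^2+i\zeta)-B\bigr]\zeta S_1 .$$

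Applying (∗) and restoring $r$, we get

$$N_\mu=r^3\bigl[(2B+\kappa)A-B\bigr]Y_\mu. \tag{A.3}$$

## Appendix B: The Laplacian on homogeneous modes

We set $r=1$ and work in momentum space, where $x^i=i\partial_i\equiv i\partial/\partial p_i$. A rotationally invariant matrix function of $p$ is a function of $|p|$ and $h$, so it commutes with $H$. For such a function $\phi$,

$$G^i\equiv[Y^i,\phi]=i(\partial_i\phi)H+\zeta[S^i,\phi],\qquad [Y^-,\phi]=2x^iG^i+(\partial^2\phi)H+2i\zeta(\partial_i\phi)S^i .$$

The last two terms are again rotationally invariant functions of $p$. In $\Box\phi=[Y^i,G^i]-\frac12[H,[Y^-,\phi]]$ the terms containing $x$ cancel, and we are left with

$$\Box\phi=i(\partial_iG^i)H+\bar\zeta\,S^iG^i-\zeta\,G^iS^i. \tag{B.1}$$

For the modes (5.1) it suffices to evaluate this at $p=(0,0,1)$, where $H=S_3=h$. Rotational covariance and homogeneity give

$$\partial_1\phi=-i[S_2,\phi],\qquad \partial_2\phi=i[S_1,\phi],\qquad \partial_3\phi=l\phi,$$

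$$i\partial_iG^i=i(l+2)G^3+[S_2,G^1]-[S_1,G^2].$$

With $S_\pm=S_1\pm iS_2$ and $G_\pm=G^1\pm iG^2$, we have

$$G^3=il\,h\phi,\qquad G_\pm=[S_\pm,\phi](\zeta\mp ih).$$

The terms of (B.1) containing $G^3$ add up to $-l(l+3)h^2\phi$. The remaining terms are

$$\tfrac12\sum_\pm\Bigl(S_\mp G_\pm(\bar\zeta\pm ih)-G_\pm S_\mp(\zeta\pm ih)\Bigr). \tag{B.2}$$

Now $S_\mp S_\pm=(s+\frac12)^2-(h\pm\frac12)^2$ and $(\zeta\mp ih)(\bar\zeta\pm ih)=\rho^2+(h\pm\frac12)^2$. The first term in (B.2) is therefore $w(h\pm\frac12)[f(h)-f(h\pm1)]$. The second, including its minus sign, is the same expression with $\pm$ reversed. Hence (B.2) equals $\mathcal Jf$, which proves (5.2).
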